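\documentclass[aps,pre,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Rigorous lower bound for the ground-state energy of
four-dimensional $\pm J$ Ising spin glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ground-state energy per spin of the four-dimensional $\pm J$
Edwards-Anderson model is proved to satisfy $e_0^{\infty}>-2.128$.
This is within $1.6\%$ of the numerical estimate $-2.095(1)$ and
improves the bound $-2.284$ of the random energy model. In three
dimensions the bound is raised from $-1.956$ to $-1.830$. The proof
replaces bonds by pairs of random fields. It shows that a one-step
replica-symmetry-breaking formula, known from the Bethe lattice, bounds
the energy on every regular graph. For even coordination numbers the
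error of this bound is given by an exact sum rule.

{\bf Keywords (PACS-codes)}: Spin glasses and other random models
(75.10.Nr), Lattice theory and statistics (05.50.+q).
\end{abstract}
\maketitle

\section{Introduction}

In more than two dimensions, the ground-state energies of spin glasses
are known almost entirely from numerical optimization. The problem is
NP-hard \cite{barahona}, so one usually applies a heuristic to small
samples and extrapolates. A heuristic exhibits a configuration and
thereby limits the energy of a sample from above. It cannot rule out
that better configurations were missed, or that large systems behave
differently. For this purpose a lower bound is needed. Here such a
bound is derived, which is valid for all system sizes and lies close to
the numerical values.

The Edwards-Anderson (EA) model \cite{ea} is given by
\begin{equation}
H=-\sum_{\langle i,j\rangle}J_{ij}\sigma_i\sigma_j ,\qquad
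\sigma_i=\pm1 .
\end{equation}
The sum runs over the $dN$ bonds of a periodic hypercubic lattice with
$N=L^d$ sites. The $J_{ij}$ are independent {\em random signs}, i.e.\
they equal $+1$ or $-1$ with probability $1/2$. With $E_0$ the minimum
of $H$ and $\av{\cdots}$ the disorder average, let
$e_0(L)=\av{E_0}/N$. The limit $e_0^{\infty}$ for $L\to\infty$ exists
and does not depend on the boundary conditions, see e.g.\
\cite{wreszinski}.

For $d=4$, Hartmann \cite{hartmann4d} obtained $e_0^{\infty}=-2.095(1)$
from sizes $L\le7$, together with a stiffness exponent
$\Theta_S=0.64(5)$. His energy lies well below an earlier heuristic
estimate of $-2.054(3)$, so the risk of missing the true minima is
real. Later numerical work refined the exponent to $0.61(2)$
\cite{boettcher} and examined the finite-size corrections
\cite{bkm,falkner}.

Much less has been proved. The only analytic comparison in
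\cite{hartmann4d} is the value $-\sqrt{2d\ln2}\approx-2.35$ of
Derrida's random energy model \cite{derrida}. Its sharper form for
$\pm J$ bonds follows from $e^{-yE_0}\le\sum_\sigma e^{-yH}$ and
Jensen's inequality:
\begin{equation}
e_0(L)\ge-\frac{\ln2+d\ln\cosh y}{y}\qquad(y>0).
\label{eqREM}
\end{equation}
The best choice of $y$ gives $-1.956$ for $d=3$ and $-2.284$ for $d=4$.
To this accuracy, these appear to be the best bounds proved so far.
A decomposition into cells yields $-2.204$ for $d=3$ \cite{wreszinski}.
A refinement of the counting argument from coding theory \cite{kudekar}
gives a correction to (\ref{eqREM}) which is exponentially small in the
coordination number. Cluster estimates in \cite{baviera} rely on the
replica formalism. Very recently the free energy was shown to approach
the Parisi value for $d\to\infty$, see \cite{mmp} and the earlier proof
cited there. At $d=4$, however, the error term of \cite{mmp} exceeds
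the energy itself.

For mean-field models far better bounds are available. Interpolation
shows that replica-symmetry-breaking (RSB) formulas bound the energy on
complete graphs \cite{guerra} and on random graphs \cite{franz,pt}. In
particular, the factorized one-step RSB expression of the cavity method
\cite{mp,zb} was proved in \cite{coja} to bound the maximum cut of
random regular graphs. These proofs use that the two ends of a bond are
chosen independently, so they do not apply to a fixed lattice.

It is shown below that one member of this family of RSB expressions is
nevertheless a bound on {\em every} regular graph, and that short loops
improve it. The main result is
\begin{equation}
e_0^{\infty}>-2.128\;\;(d=4),\quad
e_0^{\infty}>-1.830\;\;(d=3).
\label{eqMain}
\end{equation}
No simulation enters, and the bounds can be evaluated by hand.

Section \ref{secMethod} describes what happens when a single bond is
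cut. In Sec.~\ref{secResults} the bounds and the sum rule are derived
and compared with earlier values. The last section summarizes.

\section{Method}
\label{secMethod}

A slightly larger class of models is needed. A {\em system} $G$ is a
finite graph, where multiple bonds between two sites are allowed,
together with $k_i\ge0$ {\em unit fields} at each site $i$. Its
Hamiltonian is
\begin{equation}
H=-\sum_{\rm bonds}J_{ij}\sigma_i\sigma_j-\sum_i h_i\sigma_i ,
\end{equation}
where $h_i$ is the sum of the unit fields at $i$. All bonds and unit
fields are independent random signs. The {\em degree} $D_i$ is the
number of bonds at $i$ plus $k_i$. For $y>0$ define
\begin{equation}
M(G)=\max_\sigma(-H),\qquad W(G)=\av{e^{yM(G)}} .
\end{equation}
Jensen's inequality gives
\begin{equation}
\av{E_0}=-\av{M(G)}\ge-y^{-1}\ln W(G).
\label{eqJensen}
\end{equation}
$W$ is the product of its values on the connected components. An
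isolated site of degree $D$ has $M=|h|$ and contributes
\begin{equation}
z_D=2^{-D}\sum_{k=0}^{D}\binom{D}{k}e^{y|D-2k|}.
\end{equation}

To {\em cut} a bond $ij$ means to delete it and to add a new unit field
$\eta$ at $i$ and a new unit field $\eta'$ at $j$. No degree changes.
In this section $G'$ denotes the system after the cut, and $R$ the
system in which the bond is deleted without adding fields.

Trading bonds for random fields is the idea behind the interpolation
bounds \cite{guerra,franz,pt}. The following lemma does this for one
prescribed bond. Its proof retains only two competing configurations,
a device familiar from the contraction principle for sums of random
signs \cite{lt}.

\begin{lemma}
\label{lemCut}
For every system and every bond, $W(G)\cosh y\le W(G')$.
\end{lemma}

\begin{proof}
Fix the disorder of $R$. Let $a(s,t)$ be the maximum of $-H$ in $R$
under the constraint $\sigma_i=s$, $\sigma_j=t$. Choose a pair
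$(s_+,t_+)$ which maximizes $a$ subject to $st=+1$, and a pair
$(s_-,t_-)$ which maximizes it subject to $st=-1$. Call the two values
$a_+$ and $a_-$. With $J=J_{ij}$,
\begin{equation}
M(G)=\max(a_++J,\;a_--J).
\label{eqMG}
\end{equation}
The two pairs have opposite products, so they agree in exactly one
entry. Suppose that $s_+=s_-=s$ and $t_+=-t_-=t$. In the other case the
roles of $i$ and $j$ are exchanged. Restricting the maximization in
$G'$ to these two pairs gives
\begin{equation}
M(G')\ge\eta s+\max(a_++\eta't,\;a_--\eta't).
\label{eqMGp}
\end{equation}
The pairs depend only on the disorder of $R$. Hence $\eta s$ and
$\eta't$ are independent random signs. Exponentiate (\ref{eqMGp}) and
average over them. The first term produces the factor $\cosh y$. By
(\ref{eqMG}), the second produces the average of $e^{yM(G)}$ over $J$.
Finally, average over the disorder of $R$.
\end{proof}

The same inequality holds at nonzero temperature for fractional moments
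of $Z=\sum_\sigma e^{-\beta H}$.

\begin{lemma}
\label{lemT}
For $0<m\le1$ one has
$\av{Z(G)^m}\cosh(m\beta)\le\av{Z(G')^m}$.
\end{lemma}

\begin{proof}
Fix the disorder of $R$, and let $Z(s,t)$ be its partition function at
$\sigma_i=s$, $\sigma_j=t$. Put $Z_\pm=\sum_{st=\pm1}Z(s,t)$, so that
$Z(G)=Z_+e^{\beta J}+Z_-e^{-\beta J}$. Draw the pairs $(s_\pm,t_\pm)$
with product $\pm1$ at random, with probabilities $Z(s,t)/Z_\pm$. Then
$Z(G')$ is the mean, over this draw, of
\begin{equation}
X=Z_+e^{\beta(\eta s_++\eta't_+)}+Z_-e^{\beta(\eta s_-+\eta't_-)} .
\end{equation}
By concavity, $Z(G')^m$ is at least the mean of $X^m$. In each draw the
two pairs share one entry, whose Boltzmann factor can be taken out of
$X$. As before, the average of $X^m$ over $\eta,\eta'$ therefore equals
$\cosh(m\beta)$ times the average of $Z(G)^m$ over $J$.
\end{proof}

If all degrees are even, as on hypercubic lattices, the loss in
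Lemma~\ref{lemCut} can be determined exactly. A spin is called
{\em frozen} if it has the same value in all ground states. Let
$\chi=0$ if $\sigma_i$ is frozen in $R$, and $\chi=1$ otherwise. The
weighted probability of the second case is
\begin{equation}
\pi=\av{\chi\,e^{yM(R)}}/W(R).
\label{eqPi}
\end{equation}

\begin{lemma}
\label{lemExact}
If all degrees of $G$ are even, then $W(G)=W(R)\cosh y$ and
\begin{equation}
W(G')=W(G)\cosh y\,(1+\pi\tanh y).
\label{eqExact}
\end{equation}
If, moreover, the bond lies on no loop, then $\pi=0$.
\end{lemma}

\begin{proof}
Reversing a spin of degree $D$ changes the energy by twice a sum of $D$
signs, i.e.\ by $2D$ modulo $4$. In $R$ only $i$ and $j$ have odd
degree. Thus the energies of two configurations of $R$ differ by $0$
modulo $4$ if they have the same product $\sigma_i\sigma_j$, and by $2$
modulo $4$ otherwise.

Fix the disorder of $R$, write $M=M(R)$, and choose $s,t$ with
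$a(s,t)=M$. It follows that
\begin{equation}
a(-s,t)\le M-2,\qquad a(s,-t)\le M-2 .
\label{eqParity}
\end{equation}
Furthermore $a(-s,-t)=M$ if $\chi=1$, and $a(-s,-t)\le M-4$ if
$\chi=0$.

By (\ref{eqParity}), $M(G)=M+Jst$, which gives $W(G)=W(R)\cosh y$. For
$G'$, comparing the four values of $(\sigma_i,\sigma_j)$ yields
\begin{equation}
M(G')-M=
\begin{cases}
2, & \eta s=\eta't=1,\\
0, & \eta s=-\eta't,\\
-2+4\chi, & \eta s=\eta't=-1 .
\end{cases}
\end{equation}
The average of $e^{yM(G')}$ over $\eta,\eta'$ is therefore
$e^{yM}(\cosh^2y+\chi\sinh y\cosh y)$. This proves (\ref{eqExact}).

If the bond lies on no loop, $i$ and $j$ belong to different components
of $R$. Were $\chi=1$, one could change the ground state in the
component of $i$ alone and obtain $a(-s,t)=M$. This contradicts
(\ref{eqParity}).
\end{proof}

\section{Results}
\label{secResults}

First all bonds are cut, which gives a bound in closed form. Next its
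error is expressed by a sum rule, and a part of the error is recovered
from the plaquettes. At the end the bounds are compared with known
values.

\begin{theorem}
\label{thmSite}
Every system with $N_b$ bonds satisfies, for all $y>0$,
\begin{equation}
W(G)\le(\cosh y)^{-N_b}\prod_i z_{D_i}.
\label{eqProduct}
\end{equation}
In particular, for the EA model with any $d$ and any $L\ge2$,
\begin{equation}
e_0(L)\ge-B_d(y),\quad
B_d(y)=\frac{\ln z_{2d}-d\ln\cosh y}{y},
\label{eqB}
\end{equation}
and for every $\epsilon>0$
\begin{equation}
{\rm Prob}\,[\,E_0/N\le-B_d(y)-\epsilon\,]\le e^{-y\epsilon N}.
\label{eqTail}
\end{equation}
\end{theorem}

\begin{proof}
Cut the bonds one after the other and apply Lemma~\ref{lemCut} each
time. Isolated sites with the original degrees remain, which gives
(\ref{eqProduct}). For the lattice this reads $W\le e^{yNB_d(y)}$. Now
(\ref{eqB}) follows from (\ref{eqJensen}), and (\ref{eqTail}) from
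Markov's inequality.
\end{proof}

Only the coordination number $2d$ has been used, so the bound holds on
any regular graph. Since $e^{y|h|}<2\cosh(yh)$, one has
$z_{2d}<2\cosh^{2d}y$. Hence (\ref{eqB}) is strictly stronger than
(\ref{eqREM}) in every dimension.

Using Lemma~\ref{lemT} with $m=y/\beta$ instead, the same proof bounds
the free energy $f=-\av{\ln Z}/(\beta N)$. For $0<y\le\beta$,
\begin{equation}
f\ge-\frac{\ln\av{(2\cosh\beta h)^{y/\beta}}-d\ln\cosh y}{y},
\end{equation}
where $h$ is a sum of $2d$ random signs. The choice $y=\beta$ gives the
annealed bound.

To evaluate (\ref{eqB}), put $x=e^{2y}$. Then $\cosh^2y=(1+x)^2/(4x)$
and
\begin{align}
z_6&=(20+30x+12x^2+2x^3)/64,\\
z_8&=(70+112x+56x^2+16x^3+2x^4)/256 .
\end{align}
For $d=4$ take $x=9/5$. This gives $z_8=11081/5000$ and
$\cosh^2y=49/45$, so that
\begin{equation}
B_4=2+\frac1y\ln\frac{99729}{96040}.
\label{eqB4}
\end{equation}
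By $\ln(1+u)\le u-u^2/2+u^3/3$ the logarithm is below $0.037693$.
Together with $y=\frac12\ln\frac95>0.29389$, this shows $B_4<2.1283$.
For $d=3$ take $x=2$. Then $z_6=9/4$, $\cosh^2y=9/8$ and
\begin{equation}
B_3=5-2\log_23<1.8301 .
\label{eqB3}
\end{equation}

Equation (\ref{eqTail}) is informative already for the sizes treated in
\cite{hartmann4d}. For $d=4$ and $L=7$, the probability that a sample
has any configuration with energy per spin below $-2.15$ is less than
$3\times10^{-7}$.

The error of Theorem~\ref{thmSite} is found by iterating
Lemma~\ref{lemExact}, which is possible because cutting preserves the
degrees. Cut the bonds of the lattice in any fixed order, and let
$\pi_b(y)$ be the probability (\ref{eqPi}) at the step where bond $b$
is cut. One obtains the sum rule
\begin{equation}
\frac{\ln W}{yN}=B_d(y)-\frac1{yN}\sum_b\ln[1+\pi_b(y)\tanh y].
\label{eqSum}
\end{equation}
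For $y\to0$ it becomes an identity for the energy itself. In four
dimensions, where $\av{|h|}=35/16$,
\begin{equation}
e_0(L)=-\frac{35}{16}+\frac1N\sum_b\pi_b(0).
\end{equation}
The correction thus stems from sets of spins which contain both ends of
the deleted bond and can be reversed at no cost. By the last statement
of Lemma~\ref{lemExact}, (\ref{eqProduct}) is an equality for systems
with even degrees and no loops. To improve the bound, some loops must
be left uncut. The simplest choice is a set of disjoint plaquettes.

\begin{theorem}
\label{thmPlaq}
Let $d\ge2$, let $L\ge4$ be even, and put
$p=2^{-(2d-2)}\binom{2d-2}{d-1}$. For all $y>0$, with $x=e^{2y}$,
\begin{equation}
e_0(L)\ge-B_d(y)+\frac{\delta}{4y},\quad
\delta=\frac{x-1}{2x}\left[\frac{p\,(1+x)}{2z_{2d}}\right]^4 .
\label{eqPlaq}
\end{equation}
\end{theorem}

\begin{proof}
Cover the sites by $N/4$ disjoint plaquettes and cut the other $(d-1)N$
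bonds. Each component $Q$ is a ring of four sites with $2d-2$ unit
fields per site. The $h_i$ are even, and each vanishes with probability
$p$.

Apply Lemma~\ref{lemExact} to one bond of $Q$. The system $R$ is a path
with sites $1,2,3,4$, where $i=1$ and $j=4$. The cut system $Q'$ has no
loop, so $W(Q')=z_{2d}^4/\cosh^3y$.

We claim that $\chi=1$ exactly if $h_1=\dots=h_4=0$. In that case all
spins of $R$ can be reversed together, so $\chi=1$, and $M(R)=3$.
Otherwise let $r$ be the first site with $h_r\neq0$, and consider any
ground state of $R$. Each bond $(n,n+1)$ with $n<r$ is satisfied, since
otherwise reversing the sites $1,\dots,n$ would lower the energy. Also
$\sigma_r={\rm sign}\,h_r$. If not, reversing the sites $1,\dots,r$
would gain $2|h_r|\ge4$ and lose at most $2$ on the next bond. These
conditions fix $\sigma_1$, which proves the claim.

Consequently $\pi W(R)=p^4e^{3y}$, and Lemma~\ref{lemExact} gives
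\begin{align}
W(Q)&=\frac{W(Q')}{\cosh y}-p^4e^{3y}\sinh y\nonumber\\
&=\left(\frac{z_{2d}}{\cosh y}\right)^4(1-\delta).
\end{align}
Here $e^y\cosh y=(1+x)/2$ and $e^{-y}\sinh y=(x-1)/(2x)$ were used. By
Lemma~\ref{lemCut}, the lattice satisfies
\begin{align}
\frac{\ln W}{N}&\le\frac14\ln W(Q)-(d-1)\ln\cosh y\nonumber\\
&=yB_d(y)+\frac14\ln(1-\delta).
\end{align}
Now use $\ln(1-\delta)\le-\delta$ and (\ref{eqJensen}).
\end{proof}

For $d=4$ and $x=9/5$ one has $p=5/16$ and
$\delta=\frac29(4375/22162)^4$, hence $\delta/4>0.000084$. With
(\ref{eqB4}),
\begin{equation}
-e_0(L)<2+\frac{0.037693-0.000084}{0.29389}<2.12798 .
\end{equation}
For $d=3$ and $x=2$ one has $p=3/8$ and $\delta=1/1024$. Thus
$\delta/(4y)>0.0007$, and (\ref{eqB3}) gives $-e_0(L)<1.8294$. Letting
$L\to\infty$ through even values proves (\ref{eqMain}).

Larger clusters can be treated in the same way. Let $C_\ell$ be a cube
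of side $\ell$ in which each of the $2d\ell^{d-1}$ outgoing bonds is
replaced by a unit field. Cutting the lattice into such cubes gives
$e_0^{\infty}\ge-b_\ell$, where
\begin{equation}
b_\ell=\inf_{y>0}
\frac{\ln W(C_\ell)-d\ell^{d-1}\ln\cosh y}{y\,\ell^d}.
\label{eqCubes}
\end{equation}
These bounds converge to $e_0^{\infty}$. To see this, let $\mu_\ell$ be
the value of $\av{M}/\ell^d$ for the cube without fields. The limit
$y\to0$ shows $b_\ell\le\mu_\ell+2d/\ell$. If every cube of the lattice
is put into a ground state of its internal bonds, the bonds between
cubes average to zero, so $e_0^{\infty}\le-\mu_\ell$. Therefore
$0\le e_0^{\infty}+b_\ell\le2d/\ell$.

Table~\ref{tabBounds} collects the numbers. In four dimensions the
distance between the proved bound and the estimate of \cite{hartmann4d}
shrinks from $0.189$ to $0.033$. Equivalently, a ground state of the
infinite lattice violates on average more than $23.4\%$ of the bonds.
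Equation (\ref{eqREM}) gives $21.4\%$, and the numerical value is
$23.8\%$.

The function $B_d$ itself is known. It is the factorized one-step RSB
energy of the Bethe lattice \cite{mp} when all cavity biases are
$\pm1$, and $y$ is the zero-temperature Parisi parameter. Up to the
conversion from energy to cut size, it is the case $\alpha=1/2$ of the
function $F$ in \cite{coja}. For degree $8$ it corresponds to a
fraction $0.7660$ of satisfied bonds, while optimizing $\alpha$ gives
$0.7659$ for the cuts of random graphs \cite{coja}. Thus almost nothing
is lost by passing to an arbitrary graph.

Two limitations should be noted. First, the result is one-sided. It
does not reduce the statistical error of the numerical estimate, and it
gives no new information on $\Theta_S$. Second, (\ref{eqB}) is not
exact for $d\to\infty$. With $y=u/\sqrt{2d}$, the central limit theorem
gives $B_d/\sqrt{2d}\to u/4+u^{-1}\ln[2\Phi(u)]$, where $\Phi$ is the
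standard normal distribution function. At $u=0.8$ this equals $0.769$.
The limit of (\ref{eqREM}) is $0.833$, and the Parisi value is $0.763$.

\section{Conclusion}

Cutting a bond of a $\pm J$ spin glass into two random fields increases
$\av{e^{-yE_0}}$ at least by the factor $\cosh y$, whatever the rest of
the system looks like. This turns a one-step RSB formula of the Bethe
lattice into a rigorous bound for finite-dimensional lattices of any
size. Together with the exact contribution of disjoint plaquettes it
yields $e_0^{\infty}>-2.128$ in four dimensions and
$e_0^{\infty}>-1.830$ in three. No improvement of algorithms or system
sizes can therefore lower the four-dimensional value $-2.095$ by more
than $1.6\%$.

In four dimensions, Theorem~\ref{thmPlaq} uses only one plaquette out
of $24$. Better bounds would follow from evaluating (\ref{eqCubes}) for
larger clusters, or from lower estimates of the probabilities $\pi_b$
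in (\ref{eqSum}) which take overlapping loops into account. Both are
left open here.

\begin{thebibliography}{99}
\bibitem{barahona} F. Barahona, J. Phys. A {\bf 15}, 3241 (1982).
\bibitem{ea} S.F. Edwards and P.W. Anderson, J. Phys. F {\bf 5}, 965
(1975).
\bibitem{wreszinski} W.F. Wreszinski, {\em The ground state energy per
site of the quantum and classical Edwards-Anderson spin glass in the
thermodynamic limit}, arXiv:1110.2397.
\bibitem{hartmann4d} A.K. Hartmann, {\em Calculation of ground states
of four-dimensional $\pm J$ Ising spin glasses},
arXiv:cond-mat/9904296.
\bibitem{boettcher} S. Boettcher, {\em Stiffness exponents for lattice
spin glasses in dimensions $d=3,\dots,6$}, arXiv:cond-mat/0310698.
\bibitem{bkm} J.-P. Bouchaud, F. Krzakala and O.C. Martin, {\em Energy
exponents and corrections to scaling in Ising spin glasses},
arXiv:cond-mat/0212070.
\bibitem{falkner} S. Boettcher and S. Falkner, {\em Finite-size
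corrections for ground states of Edwards-Anderson spin glasses},
arXiv:1110.6242.
\bibitem{derrida} B. Derrida, Phys. Rev. B {\bf 24}, 2613 (1981).
\bibitem{kudekar} S. Kudekar and R. Urbanke, {\em Lower bounds on the
rate-distortion function of individual LDGM codes}, 5th Int. Symp. on
Turbo Codes and Related Topics (2008).
\bibitem{baviera} R. Baviera, M. Pasquini and M. Serva, {\em A
variational approach to Ising spin glasses in finite dimensions},
arXiv:cond-mat/9711026.
\bibitem{mmp} E. Marinari, J.-C. Mourrat and G. Parisi, {\em The
Edwards-Anderson model in large dimension}, arXiv:2612.39737.
\bibitem{guerra} F. Guerra, Commun. Math. Phys. {\bf 233}, 1 (2003).
\bibitem{franz} S. Franz and M. Leone, J. Stat. Phys. {\bf 111}, 535
(2003).
\bibitem{pt} D. Panchenko and M. Talagrand, Probab. Theory Relat.
Fields {\bf 130}, 319 (2004).
\bibitem{mp} M. M\'ezard and G. Parisi, J. Stat. Phys. {\bf 111}, 1
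(2003).
\bibitem{zb} L. Zdeborov\'a and S. Boettcher, J. Stat. Mech. P02020
(2010).
\bibitem{coja} A. Coja-Oghlan, P. Loick, B.F. Mezei and G.B. Sorkin,
SIAM J. Discrete Math. {\bf 36}, 1306 (2022).
\bibitem{lt} M. Ledoux and M. Talagrand, {\em Probability in Banach
Spaces} (Springer, Berlin, 1991), Chap.~4.
\bibitem{hartmann3d} A.K. Hartmann, Phys. Rev. E {\bf 59}, 84 (1999).
\end{thebibliography}

\begin{table}[h]
\begin{center}
\begin{tabular}{lll}
\hline
 & $d=3$ & $d=4$\\ \hline
$-\sqrt{2d\ln2}$ \cite{derrida} & $-2.039$ & $-2.355$\\
Eq.~(\ref{eqREM}) \cite{derrida} & $-1.956$ & $-2.284$\\
Theorem~\ref{thmSite} & $-1.8301$ & $-2.1283$\\
Theorem~\ref{thmPlaq} & $-1.8294$ & $-2.1280$\\ \hline
numerical \cite{hartmann3d,hartmann4d} & $-1.7876(3)$ & $-2.095(1)$\\
\hline
\end{tabular}
\end{center}
\caption{Lower bounds for $e_0^{\infty}$ and published numerical
estimates. The two theorems are evaluated at $e^{2y}=2$ for $d=3$ and
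at $e^{2y}=9/5$ for $d=4$, and their values are rounded downwards.}
\label{tabBounds}
\end{table}

\end{document}
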